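\documentclass[a4paper,11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\Deg}{\operatorname{Deg}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}

\title[Gradient estimates and self-adjointness on graphs]{Gradient estimates, Bakry-\'Emery curvature and essential self-adjointness for graph Laplacians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the curvature dimension condition on a locally finite weighted graph is equivalent to gradient estimates for the heat semigroup whenever the Laplacian is essentially self-adjoint. For arbitrary locally finite graphs we give a necessary and sufficient condition for these estimates. Examples show that positive curvature implies neither the estimates nor stochastic completeness, and that the estimates can fail even on recurrent graphs. As an application, every connected, locally finite combinatorial graph with a positive lower curvature bound is finite.
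\end{abstract}

\maketitle

\section{Introduction}

On a complete Riemannian manifold, a lower bound on the Ricci curvature amounts to a gradient estimate for the heat semigroup \cite{BE,vRS,BGL}. The curvature condition of Bakry and \'Emery also makes sense on graphs \cite{Sch,LY}. There the gradient estimates lead to diameter bounds \cite{LMP} and, more recently, to log-Harnack inequalities and volume doubling \cite{DLZ}. For unbounded graph Laplacians, however, the known proofs of these estimates all need an additional hypothesis on the graph. In this article we show that some hypothesis is unavoidable, and we determine what is needed.

Let $b$ be a locally finite graph over a discrete measure space $(X,m)$, with Laplacian $\Delta$, Friedrichs extension $L$ of $-\Delta$ and semigroup $P_t=e^{-tL}$ (see Section~\ref{s:setup} for the notation). Our first result concerns the condition
\begin{equation}\tag{ESA}
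\text{the restriction of $\Delta$ to $C_c(X)$ is essentially self-adjoint on $\ell^2(X,m)$.}
\end{equation}

\begin{theorem}\label{thm:esa}
Let $b$ be a locally finite graph over $(X,m)$ satisfying $\mathrm{(ESA)}$, and let $K\in\R$ and $n\in(0,\infty]$. The following are equivalent, where each inequality is required for all $f\in C_c(X)$ and $t\geq0$:
\begin{align*}
\mathrm{(i)}\quad& CD(-K,n),\\
\mathrm{(ii)}\quad& \Gamma(P_tf)\leq e^{2Kt}P_t\Gamma(f)-\frac2n\int_0^te^{2Ks}P_s\big((P_{t-s}\Delta f)^2\big)\,ds,\\
\mathrm{(iii)}\quad& \Gamma(P_tf)\leq e^{2Kt}P_t\Gamma(f)-\frac{e^{2Kt}-1}{Kn}(P_t\Delta f)^2,\\
\mathrm{(iv)}\quad& P_tf^2-(P_tf)^2\leq\frac{e^{2Kt}-1}{K}P_t\Gamma(f)-\frac{e^{2Kt}-1-2Kt}{K^2n}(P_t\Delta f)^2,\\
\mathrm{(v)}\quad& P_tf^2-(P_tf)^2\geq\frac{1-e^{-2Kt}}{K}\Gamma(P_tf)+\frac{e^{-2Kt}-1+2Kt}{K^2n}(P_t\Delta f)^2.
\end{align*}
For $K=0$ the coefficients are understood as limits. If these statements hold, then the graph is stochastically complete.
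\end{theorem}

The second result has no hypothesis beyond local finiteness. It involves the integrated Bochner inequality
\begin{equation}\tag{B}
\sum_{x\in X}\Gamma_2(u)(x)m(x)\leq\|\Delta u\|_2^2,\qquad u\in D(L).
\end{equation}
Under a lower curvature bound the negative part of $\Gamma_2(u)$ is summable, so the sum is defined. For finitely supported $u$, equality holds on every graph.

\begin{theorem}\label{thm:char}
Let $b$ be any locally finite graph over $(X,m)$, and let $K\in\R$ and $n\in(0,\infty]$. Each of the estimates $\mathrm{(ii)}$, $\mathrm{(iii)}$, $\mathrm{(iv)}$, $\mathrm{(v)}$ is equivalent to
\begin{itemize}
\item[$\mathrm{(i^*)}$] the graph is stochastically complete and satisfies $CD(-K,n)$ and $\mathrm{(B)}$.
\end{itemize}
\end{theorem}

One might hope that $\mathrm{(i^*)}$ follows from the curvature condition alone, or at least from the curvature condition together with stochastic completeness. Both hopes are false.

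\begin{theorem}\label{thm:counter}
There are $\kappa>0$, $N<\infty$ and two connected, locally finite graphs of finite measure satisfying $CD(\kappa,N)$ with the following properties.
\begin{itemize}
\item[(a)] The first graph is not stochastically complete.
\item[(b)] The second graph is recurrent, hence stochastically complete, but $\Gamma(P_t1_o)$ is unbounded for some vertex $o$ and some $t>0$.
\end{itemize}
On both graphs, each of $\mathrm{(ii)}$--$\mathrm{(v)}$ fails for every choice of $K$ and $n$.
\end{theorem}

We now compare these results with earlier work. Lin and Liu \cite{LL} proved the equivalence for bounded Laplacians. Hua and Lin \cite{HL} and Gong and Lin \cite{GL} treated complete graphs with non-degenerate measure, that is, $\inf m>0$; see also the survey \cite{Woj}. The closest result is \cite[Theorem~1.1]{KM} by Keller and M\"unch, who obtained the equivalence of (i)--(v), for non-negative $f$, under the ellipticity condition
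\begin{equation}\tag{EC}
b(x,y)\leq Cm(x)m(y),\qquad x,y\in X.
\end{equation}
Each of the four properties boundedness, completeness, non-degeneracy and (EC) implies (ESA) on its own (Lemma~\ref{l:esa}). So Theorem~\ref{thm:esa} contains all these results, and either one of the two assumptions of \cite{HL,GL} may be dropped. Example~\ref{ex:line} shows that Theorem~\ref{thm:esa} covers new graphs, and that Theorem~\ref{thm:char} covers still more.

Hua and M\"unch \cite[Section~1]{HM} asked whether completeness and non-degeneracy are needed to deduce stochastic completeness from a curvature bound. They showed that birth-death chains with the counting measure need no further assumption. By Theorems~\ref{thm:esa} and~\ref{thm:counter}, either assumption suffices in general, but one cannot drop both. This differs from Ollivier curvature, for which a lower bound always implies stochastic completeness \cite{MW}.

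Keller and M\"unch also proved that a connected, stochastically complete combinatorial graph ($b\in\{0,1\}$, $m\equiv1$) with a positive lower curvature bound is finite \cite[Corollary~6.3]{KM}. They left open whether stochastic completeness has to be assumed. It does not.

\begin{corollary}\label{cor:main}
Let $b$ be a connected, locally finite graph over $(X,m)$ which satisfies $\mathrm{(EC)}$ or $\inf m>0$, for instance a combinatorial graph. If $CD(\kappa,\infty)$ holds for some $\kappa\in\R$, then the graph is stochastically complete and complete. If $\kappa>0$, then $X$ is finite.
\end{corollary}

Theorem~\ref{thm:counter}(b) shows that (B) cannot be omitted from $\mathrm{(i^*)}$. We do not know whether stochastic completeness follows from the other two conditions in $\mathrm{(i^*)}$.

Section~\ref{s:setup} fixes the notation. The main analytic step is a Green's formula for $\Gamma(u)$, proved in Section~\ref{s:green}. Section~\ref{s:interp} relates it to the gradient estimates. Theorems~\ref{thm:esa} and~\ref{thm:char} are proved in Section~\ref{s:proof}, and Corollary~\ref{cor:main} in Section~\ref{s:appl}. Section~\ref{s:ex} contains the examples.

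\section{Setup and notation}\label{s:setup}

Let $X$ be countable and $m:X\to(0,\infty)$. A \emph{locally finite graph} over $(X,m)$ is a symmetric map $b:X\times X\to[0,\infty)$ which vanishes on the diagonal and for which every $x$ has only finitely many neighbors, that is, vertices $y$ with $b(x,y)>0$. We write $C(X)$ for the real functions on $X$, $C_c(X)$ for the finitely supported ones, and $\ell^p=\ell^p(X,m)$. We put $\ip fg=\sum_xf(x)g(x)m(x)$ whenever the sum converges absolutely.

With $q(x,y)=b(x,y)/m(x)$ and $\Deg(x)=\sum_yq(x,y)$, define
\begin{gather*}
\Delta f(x)=\sum_yq(x,y)(f(y)-f(x)),\\
\Gamma(f,g)(x)=\frac12\sum_yq(x,y)(f(y)-f(x))(g(y)-g(x)),\\
\Gamma(f)=\Gamma(f,f),\qquad \Gamma_2(f)=\tfrac12\Delta\Gamma(f)-\Gamma(f,\Delta f).
\end{gather*}
These expressions are continuous under pointwise convergence. We have $\Delta f^2=2f\Delta f+2\Gamma(f)$ and, by Cauchy-Schwarz,
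\begin{equation}\label{e:cs}
\Gamma(f,g)^2\leq\Gamma(f)\Gamma(g),\qquad(\Delta f)^2\leq2\Deg\,\Gamma(f).
\end{equation}
Given $K\in\R$, we abbreviate
\[
R(f)=\Gamma_2(f)+K\Gamma(f),\qquad a(t)=\int_0^t2e^{2Ks}ds,\qquad c(t)=\int_0^t2e^{-2Ks}ds.
\]
The condition $CD(-K,n)$ means that $R(f)\geq\frac1n(\Delta f)^2$ for all $f\in C(X)$.

We use the following standard facts, see \cite{KL,KLW}. Let $Q(f,g)=\ip{\Gamma(f,g)}1$ and $Q(f)=Q(f,f)$. Let $D(Q)$ be the closure of $C_c(X)$ in the norm $(\|f\|_2^2+Q(f))^{1/2}$. Then $Q$ is a Dirichlet form, so $D(Q)\cap\ell^\infty$ is an algebra. Its operator $L$ is a restriction of $-\Delta$, and $C_c(X)\subseteq D(L^k)$ for all $k$. We write $\|u\|_L^2=\|u\|_2^2+\|\Delta u\|_2^2$. The map $\Gamma:D(Q)\times D(Q)\to\ell^1$ is bounded.

The adjoint of $\Delta|_{C_c(X)}$ is $\Delta$ on $\{u\in\ell^2:\Delta u\in\ell^2\}$. Condition (ESA) holds if and only if $C_c(X)$ is $\|\cdot\|_L$-dense in $D(L)$, and also if and only if $\Delta u=u$ has no non-zero solution in $\ell^2$.

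The operators $P_t=e^{-tL}$ extend to positivity preserving contractions on all $\ell^p$. For $g\in\ell^p$ one has $m(x)P_tg(x)=\ip g{P_t1_x}$, and $t\mapsto P_tg(x)$ is $C^1$ on $[0,\infty)$ with derivative $\Delta P_tg(x)$. The resolvent $G=\int_0^\infty e^{-t}P_t\,dt$ satisfies $(1-\Delta)Gh=h$ for $h\in\ell^p$. It is \emph{minimal}: if $h\geq0$, $v\geq0$ and $(1-\Delta)v\geq h$, then $v\geq Gh$.

The graph is \emph{stochastically complete} if $P_t1=1$ for all $t$, or equivalently $G1=1$. It is \emph{recurrent} if there are $\eta_j\in C_c(X)$ with $\eta_j\to1$ pointwise and $Q(\eta_j)\to0$. Following \cite{HL}, it is \emph{complete} if there is a non-decreasing sequence $\eta_j\in C_c(X)$ with $\eta_j\to1$ pointwise and $\|\Gamma(\eta_j)\|_\infty\to0$.

\section{Green's formula for gradients}\label{s:green}

We say that the graph satisfies $\mathrm{(G)}$ if, for all $u\in D(L^{3/2})$, $s\geq0$ and $x\in X$,
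\begin{equation}\tag{G}
\Delta\Gamma(u)\in\ell^1\qquad\text{and}\qquad\ip{\Gamma(u)}{\Delta P_s1_x}=\ip{\Delta\Gamma(u)}{P_s1_x}.
\end{equation}
Both $P_s1_x$ and $\Delta P_s1_x=P_s\Delta1_x$ are bounded, so the pairings are defined. In \cite{KM}, a Green's formula is derived from (EC) for general summable functions. We use the curvature bound instead, and obtain the formula just for the functions $\Gamma(u)$.

\begin{proposition}[Green's formula]\label{p:green}
Assume $CD(-K,\infty)$. Then $\mathrm{(G)}$ holds in each of the following cases:
\begin{itemize}
\item[(a)] the graph satisfies $\mathrm{(ESA)}$;
\item[(b)] the graph is stochastically complete and satisfies $\mathrm{(B)}$.
\end{itemize}
\end{proposition}

For $u,\ph\in C(X)$ and $v\in C_c(X)$, collecting the coefficient of each $v(x)$ gives
\begin{equation}\label{e:ibp}
\ip{\Gamma(u,v)}\ph=-\ip v{\ph\Delta u+\Gamma(u,\ph)}.
\end{equation}
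Consequently, for $u\in C_c(X)$,
\begin{equation}\label{e:bochner}
\ip{\Gamma_2(u)}\ph=\tfrac12\ip{\Gamma(u)}{\Delta\ph}+\ip{\Delta u}{\ph\Delta u+\Gamma(u,\ph)}.
\end{equation}
The difficulty in extending this identity to $D(L)$ is the term $\Gamma(u,\ph)$, since we do not know yet that $\Gamma(P_s1_x)$ is bounded. The next lemma gets around this. It is in the spirit of the gradient interpolation inequalities for diffusions in \cite{AMS}, but uses no chain rule.

\begin{lemma}\label{l:key}
Assume $CD(-K,\infty)$, and let $\ph$ and $\Delta\ph$ be bounded. Then there is $C$ such that
\[
\|R(u)\|_1+\ip{\Gamma(u)}{\Gamma(\ph)}\leq C\|u\|_L^2,\qquad u\in C_c(X).
\]
\end{lemma}

\begin{proof}
We have $\|\Gamma(u)\|_1=-\ip u{\Delta u}\leq\|u\|_L^2$. Since $R(u)\geq0$, identity \eqref{e:bochner} with the constant test function gives $\|R(u)\|_1=\|\Delta u\|_2^2+KQ(u)$. So $\|R(u)\|_1$ and $\|\Gamma_2(u)\|_1$ are at most a constant times $\|u\|_L^2$.

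Now use \eqref{e:bochner} with the test function $\ph^2$. As $\frac12\Delta\ph^2=\Gamma(\ph)+\ph\Delta\ph$, the finite quantity $A=\ip{\Gamma(u)}{\Gamma(\ph)}$ satisfies
\[
A=\ip{\Gamma_2(u)}{\ph^2}-\ip{\Gamma(u)}{\ph\Delta\ph}-\ip{(\Delta u)^2}{\ph^2}-\ip{\Delta u}{\Gamma(u,\ph^2)}.
\]
The first three terms are bounded by $C'\|u\|_L^2$. Moreover $\Gamma(\ph^2)\leq4\|\ph\|_\infty^2\Gamma(\ph)$, so \eqref{e:cs} gives $\|\Gamma(u,\ph^2)\|_2\leq2\|\ph\|_\infty A^{1/2}$. Hence
\[
A\leq C'\|u\|_L^2+2\|\ph\|_\infty\|\Delta u\|_2A^{1/2}\leq C'\|u\|_L^2+2\|\ph\|_\infty^2\|\Delta u\|_2^2+\tfrac12A,
\]
and the claim follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:green}]
Let $\ph=P_s1_x$.

(a) Every $u\in D(L)$ is a $\|\cdot\|_L$-limit, and hence a pointwise limit, of functions in $C_c(X)$. By Fatou's lemma, the estimate of Lemma~\ref{l:key} holds on all of $D(L)$. At each vertex $R$ is a non-negative quadratic form, so
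\[
|R(u)-R(v)|\leq R(u-v)^{1/2}\big(R(u)^{1/2}+R(v)^{1/2}\big).
\]
Thus $R$, and with it $\Gamma_2$, is continuous from $D(L)$ to $\ell^1$. By \eqref{e:cs}, the map $u\mapsto\Gamma(u,\ph)$ is bounded from $D(L)$ to $\ell^2$. Therefore \eqref{e:bochner} extends to all $u\in D(L)$.

Let $u\in D(L^{3/2})$. Then $\ph\Delta u+\Gamma(u,\ph)\in\ell^2$, so \eqref{e:ibp} extends to all $v\in D(Q)$. Taking $v=\Delta u$ and inserting the result in \eqref{e:bochner}, we find
\[
\ip{\Gamma_2(u)+\Gamma(u,\Delta u)}\ph=\tfrac12\ip{\Gamma(u)}{\Delta\ph}.
\]
Since $\Gamma_2(u)+\Gamma(u,\Delta u)=\frac12\Delta\Gamma(u)$ and both summands lie in $\ell^1$, this is (G).

(b) Let $u\in D(L^{3/2})$ and $g=\Gamma(u)\in\ell^1$. The curvature bound and (B) give $\Gamma_2(u)\in\ell^1$. Hence $\Delta g=2\Gamma_2(u)+2\Gamma(u,\Delta u)\in\ell^1$, and
\[
\ip{\Delta g}1=2\ip{\Gamma_2(u)}1-2\|\Delta u\|_2^2\leq0.
\]
Put $h=g-\Delta g$. The function $g+Gh_-$ is non-negative and satisfies $(1-\Delta)(g+Gh_-)=h_+$. By minimality, $g\geq Gh$. On the other hand, stochastic completeness gives
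\[
\ip{Gh}1=\ip h{G1}=\ip h1\geq\ip g1.
\]
So $g=Gh$. As $\ph\in D(L)$, we conclude that
\[
\ip g{(1-\Delta)\ph}=\ip h{G(1-\Delta)\ph}=\ip{g-\Delta g}\ph,
\]
which is (G).
\end{proof}

\section{Interpolation along the semigroup}\label{s:interp}

In this section the graph is an arbitrary locally finite graph. The arguments follow the interpolation method of Bakry and \'Emery \cite{BE,BGL}; see \cite{AGS} for a version for strongly local Dirichlet forms. Fix $f\in C_c(X)$, $t>0$ and $x\in X$. For $0\leq s\leq t$, put $u_s=P_{t-s}f$, $\ph_s=P_s1_x/m(x)$ and
\[
V(s)=P_s(u_s^2)(x)=\ip{u_s^2}{\ph_s},\qquad H(s)=e^{2Ks}P_s\Gamma(u_s)(x)=e^{2Ks}\ip{\Gamma(u_s)}{\ph_s}.
\]
The following product rule is essentially \cite[Proposition~4.1]{KM}.

\begin{lemma}\label{l:product}
The functions $V$ and $H$ are $C^1$ on $[0,t]$, with $V'(s)=2e^{-2Ks}H(s)$ and
\[
H'(s)=e^{2Ks}\big(\ip{\Gamma(u_s)}{\Delta\ph_s}+2\ip{K\Gamma(u_s)-\Gamma(u_s,\Delta u_s)}{\ph_s}\big).
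\]
\end{lemma}

\begin{proof}
Since $f\in D(L^{3/2})$, the curve $s\mapsto u_s$ is $C^1$ in $D(Q)$, with derivative $-\Delta u_s$. So $s\mapsto u_s^2$ and $s\mapsto\Gamma(u_s)$ are $C^1$ in $\ell^1$. The functions $\ph_s$ and $\partial_s\ph_s=\Delta\ph_s=P_s\Delta1_x/m(x)$ are uniformly bounded and pointwise continuous in $s$. By dominated convergence, $V$ and $H$ are $C^1$ and the product rule applies. This gives the formula for $H'$. Since $u_s$ and $\ph_s$ lie in $D(L)\cap\ell^\infty$, it also gives
\[
V'(s)=\ip{u_s^2}{\Delta\ph_s}-2\ip{\Delta u_s}{u_s\ph_s}=2Q(u_s,u_s\ph_s)-Q(u_s^2,\ph_s)=2\ip{\Gamma(u_s)}{\ph_s}.
\]
The last equality is checked edge by edge.
\end{proof}

\begin{proposition}\label{p:suff}
If $CD(-K,n)$ and $\mathrm{(G)}$ hold, then so do $\mathrm{(ii)}$--$\mathrm{(v)}$.
\end{proposition}

\begin{proof}
Let $\omega=(P_t\Delta f)^2(x)$. By Lemma~\ref{l:product}, (G), the curvature bound and Jensen's inequality,
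\[
H'(s)=2e^{2Ks}P_sR(u_s)(x)\geq\frac2ne^{2Ks}P_s\big((P_{t-s}\Delta f)^2\big)(x)\geq\frac2ne^{2Ks}\omega.
\]
Integration over $[0,t]$ gives (ii) and (iii). We also get
\[
H(0)+\frac\omega na(s)\leq H(s)\leq H(t)-\frac\omega n\big(a(t)-a(s)\big).
\]
Multiply by $2e^{-2Ks}$ and integrate. The middle term becomes $V(t)-V(0)=P_tf^2(x)-(P_tf)^2(x)$, and the two inequalities become (v) and (iv).
\end{proof}

\begin{proposition}\label{p:nec}
If one of $\mathrm{(ii)}$--$\mathrm{(v)}$ holds, then $CD(-K,n)$ holds, and for all $f\in D(Q)$ and $t\geq0$,
\begin{align}
\Gamma(P_tf)&\leq e^{2Kt}P_t\Gamma(f),\label{e:grad}\\
c(t)\Gamma(P_tf)&\leq P_tf^2-(P_tf)^2.\label{e:rev}
\end{align}
\end{proposition}

\begin{proof}
For $f\in C_c(X)$, Taylor expansion at $t=0$ gives, at each vertex,
\begin{align*}
e^{2Kt}P_t\Gamma(f)-\Gamma(P_tf)&=2tR(f)+o(t),\\
a(t)P_t\Gamma(f)-\big(P_tf^2-(P_tf)^2\big)&=2t^2R(f)+o(t^2),\\
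P_tf^2-(P_tf)^2-c(t)\Gamma(P_tf)&=2t^2R(f)+o(t^2).
\end{align*}
The terms involving $n$ equal $\frac{2t}n(\Delta f)^2+o(t)$ in (ii) and (iii), and $\frac{2t^2}n(\Delta f)^2+o(t^2)$ in (iv) and (v). So each estimate implies $R(f)\geq\frac1n(\Delta f)^2$. By locality, $CD(-K,n)$ follows. For this step non-negative $f$ suffice, since one may add a constant to $f$ near a given vertex.

The terms involving $n$ are non-negative, so the assumed estimate also holds with $n=\infty$. In that form, both sides are continuous in $f\in D(Q)$ at each vertex, so it holds on $D(Q)$. We claim that $H$ is non-decreasing. Let $0\leq\alpha<\beta\leq t$. Apply the estimate to $u_\beta$ at time $\beta-\alpha$, then apply $P_\alpha$ and evaluate at $x$. From (ii) or (iii) we get $H(\alpha)\leq H(\beta)$. From (iv) and (v) we get, by Lemma~\ref{l:product},
\[
\int_\alpha^\beta e^{-2Ks}\big(H(s)-H(\beta)\big)ds\leq0\qquad\text{and}\qquad\int_\alpha^\beta e^{-2Ks}\big(H(s)-H(\alpha)\big)ds\geq0,
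\]
respectively. Dividing by $(\beta-\alpha)^2$ and shrinking the interval yields $H'\geq0$ in both cases.

Thus $H(0)\leq H(t)$ and $V(t)-V(0)\geq c(t)H(0)$. These are \eqref{e:grad} and \eqref{e:rev} for $f\in C_c(X)$, and they extend to $D(Q)$ by continuity.
\end{proof}

\section{Proof of the main theorems}\label{s:proof}

It remains to derive stochastic completeness and (B) from the gradient estimates. In \cite{HL}, stochastic completeness is obtained by applying \eqref{e:grad} to the cutoff functions of a complete graph. We use the functions $P_s1$, $s\to0$, in their place. Their gradients need only tend to zero weakly.

\begin{proposition}\label{p:sc}
If \eqref{e:grad} and \eqref{e:rev} hold on $D(Q)$, then the graph is stochastically complete.
\end{proposition}

\begin{proof}
Let $v_s=P_s1$. For finite $U\subseteq X$ and $s>0$, inequality \eqref{e:rev} gives
\begin{equation}\label{e:U}
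c(s)\Gamma(P_s1_U)\leq P_s1_U-(P_s1_U)^2\leq1.
\end{equation}
Letting $U$ increase to $X$, we get $c(s)\Gamma(v_s)\leq v_s-v_s^2\leq1-v_s$.

Fix $t>0$ and $x\in X$. Let $\mathcal H$ be the $L^2$-space of the measure on $X\times X$ with weights $b(y,z)P_t1_x(y)/(2m(x))$. For $dh(y,z)=h(z)-h(y)$ we have $\|dh\|_{\mathcal H}^2=P_t\Gamma(h)(x)$. Since $|\partial_rv_r(x)|=|\Delta v_r(x)|\leq\Deg(x)$,
\[
\|dv_s\|_{\mathcal H}^2\leq\frac{v_t(x)-v_{t+s}(x)}{c(s)}\leq\frac{s\Deg(x)}{c(s)}.
\]
The right hand side stays bounded as $s\to0$, and $dv_s\to0$ pointwise. Hence $dv_s\to0$ weakly in $\mathcal H$.

Let $h=\sum_i\lambda_iv_{s_i}$ be a finite linear combination with $s_i>0$. The functions $h_U=\sum_i\lambda_iP_{s_i}1_U$ lie in $D(Q)$ and converge pointwise to $h$. Both $h_U$ and, by \eqref{e:U}, $\Gamma(h_U)$ are bounded uniformly in $U$. So \eqref{e:grad} and dominated convergence give
\[
\Gamma(P_th)(x)\leq e^{2Kt}\|dh\|_{\mathcal H}^2.
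\]
For a neighbor $y$ of $x$, the map $dh\mapsto P_th(y)-P_th(x)$ is therefore a well-defined bounded linear functional on the span of the $dv_s$. It extends to $\mathcal H$, and weak convergence yields
\[
v_t(y)-v_t(x)=\lim_{s\to0}\big(P_tv_s(y)-P_tv_s(x)\big)=0.
\]
Thus $\partial_tv_t=\Delta v_t=0$ for all $t>0$, and $v_t=v_0=1$.
\end{proof}

\begin{proposition}\label{p:B}
If \eqref{e:grad} holds on $D(Q)$, then $\mathrm{(B)}$ holds.
\end{proposition}

\begin{proof}
Let $u\in D(L)$. The functions $(e^{2Kt}P_t\Gamma(u)-\Gamma(P_tu))/(2t)$ are non-negative and converge pointwise to $R(u)$ as $t\to0$. As $P_t$ is a contraction on $\ell^1$, Fatou's lemma gives
\[
\ip{R(u)}1\leq\lim_{t\to0}\frac{e^{2Kt}Q(u)-Q(P_tu)}{2t}=KQ(u)+\|Lu\|_2^2.
\]
Subtracting $KQ(u)$ gives (B).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:char}]
By Propositions~\ref{p:green}(b) and~\ref{p:suff}, $\mathrm{(i^*)}$ implies all of (ii)--(v). By Propositions~\ref{p:nec}, \ref{p:sc} and~\ref{p:B}, each of (ii)--(v) implies $\mathrm{(i^*)}$.
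\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:esa}]
Under (ESA), Propositions~\ref{p:green}(a) and~\ref{p:suff} show that (i) implies (ii)--(v). The converse implications and stochastic completeness follow from Theorem~\ref{thm:char}.
\end{proof}

\section{Stochastic completeness, completeness and finiteness}\label{s:appl}

We first check that the earlier hypotheses imply (ESA). For $\inf m>0$ this is due to Keller and Lenz \cite{KL}, and for complete graphs it is the usual cutoff argument, cf.\ \cite{HKMW}. A function \emph{vanishes at infinity} if its modulus exceeds any given $\eps>0$ only on a finite set.

\begin{lemma}\label{l:esa}
Let $b$ be a locally finite graph over $(X,m)$.
\begin{itemize}
\item[(a)] Assume $\mathrm{(EC)}$ or $\inf m>0$. If $0\leq g\in\ell^1$ and $\Delta g\geq g$ outside a finite set, then $g$ vanishes at infinity.
\item[(b)] Each of the following implies $\mathrm{(ESA)}$: boundedness of $\Delta$, condition $\mathrm{(EC)}$, $\inf m>0$, completeness.
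\end{itemize}
\end{lemma}

\begin{proof}
(a) This is clear if $\inf m>0$. Under (EC) we have, outside a finite set,
\[
g(x)\leq\Delta g(x)\leq C\sum_{y:\,b(x,y)>0}g(y)m(y).
\]
The right hand side vanishes at infinity, because $g\in\ell^1$ and finite sets have finitely many neighbors.

(b) The bounded case is trivial. Let $u\in\ell^2$ with $\Delta u=u$. Then $\Delta u^2\geq u^2$. Under (EC) or $\inf m>0$, part (a) shows that $u^2$ attains its maximum. At a maximum point $u^2\leq\Delta u^2\leq0$, so $u=0$. For $\eta\in C_c(X)$ one has
\[
0\leq Q(\eta u)=-\ip{\Delta u}{\eta^2u}+\frac12\sum_{x,y}b(x,y)u(x)u(y)(\eta(x)-\eta(y))^2.
\]
This gives $\|\eta u\|_2^2\leq\ip{u^2}{\Gamma(\eta)}$. On a complete graph we take $\eta=\eta_j$ and again obtain $u=0$.
\end{proof}

The next result removes the assumptions of ellipticity and completeness from \cite[Theorem~6.2]{KM}, once the gradient estimates are known. The proof integrates $\partial_tP_t$ in time, as is done there and in \cite{LMP}.

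\begin{theorem}\label{thm:measure}
A connected, locally finite graph satisfying $\mathrm{(i^*)}$ with some $K<0$ has finite measure. In particular, this holds for connected graphs with $\mathrm{(ESA)}$ and $CD(\kappa,\infty)$, $\kappa>0$.
\end{theorem}

\begin{proof}
Suppose $m(X)=\infty$. By connectedness $\ker L=\{0\}$, so $P_t1_U\to0$ as $t\to\infty$ for finite $U$. By \eqref{e:cs} and \eqref{e:U},
\[
P_T1_U(x)\leq\int_T^\infty|\Delta P_t1_U(x)|\,dt\leq\sqrt{2\Deg(x)}\int_T^\infty c(t)^{-1/2}dt.
\]
Since $K<0$, the function $c$ grows exponentially. So for large $T$ the right hand side is less than $1/2$, independently of $U$. This contradicts $P_T1=1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
By Lemma~\ref{l:esa} and Theorem~\ref{thm:esa} with $K=-\kappa$, the graph is stochastically complete and \eqref{e:U} holds.

For completeness we adapt the truncation in \cite[Theorem~6.1]{KM}. For finite $U$ let $\zeta_U=G1_U$. It vanishes at infinity by Lemma~\ref{l:esa}(a), and it increases to $1$ as $U$ increases to $X$. By \eqref{e:U} and Minkowski's inequality,
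\[
\Gamma(\zeta_U)^{1/2}\leq C_0:=\int_0^\infty e^{-t}c(t)^{-1/2}dt<\infty.
\]
So $\min\{1,(3\zeta_U-1)_+\}$ is finitely supported, its $\Gamma$ is at most $9C_0^2$, and it equals $1$ on any prescribed finite set if $U$ is large. Choose such functions $\chi_1,\chi_2,\dots$ with $\chi_i\to1$ pointwise and with $\chi_{i+1}=1$ within two steps of the support of $\chi_i$. The sequence is non-decreasing, and the functions $\Gamma(\chi_i)$ have disjoint supports. Hence $\eta_j=(\chi_1+\dots+\chi_j)/j$ increases to $1$ and satisfies $\Gamma(\eta_j)\leq9C_0^2/j^2$.

Let $\kappa>0$. Then $m(X)<\infty$ by Theorem~\ref{thm:measure}. If $\inf m>0$, then $X$ is finite. Under (EC) we get $\Deg\leq Cm(X)$. By \cite[Corollary~2.2]{LMP}, a connected, locally finite graph with $CD(\kappa,\infty)$, $\kappa>0$, has combinatorial diameter at most $2\sup\Deg/\kappa$. So $X$ is finite in this case too.
\end{proof}

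\section{Examples}\label{s:ex}

Our examples are built from time changes of random walks on $\Z$. Let $\theta>0$, and let $k:\Z\setminus\{0\}\to[0,\infty)$ be finitely supported with $k_s=\theta^sk_{-s}$. For $w:\Z\to(0,\infty)$, put
\[
b(x,x+s)=\theta^xk_s,\qquad m(x)=\theta^x/w(x).
\]
Then $b$ is symmetric. We have $\Delta=w\Delta_\circ$ and $\Gamma=w\Gamma_\circ$, where $\Delta_\circ$ and $\Gamma_\circ$ are formed with the rates $q(x,x+s)=k_s$. Hence $4\Gamma_2(f)=wF_w(f)$ with
\[
F_w(f)=2\Delta_\circ\big(w\Gamma_\circ(f)\big)-4\Gamma_\circ(f,w\Delta_\circ f).
\]
Note that $F_w$ is linear in $w$. Let $D=\sum_sk_s$. If $f(0)=0$, expanding the definition gives
\begin{equation}\label{e:F}
\begin{split}
F_w(f)(0)={}&\sum_{s,r}k_sk_rw(s)\big(f(s+r)-2f(s)\big)^2\\
&-D\sum_sk_s\big(w(s)+w(0)\big)f(s)^2+2w(0)\Big(\sum_sk_sf(s)\Big)^2.
\end{split}
\end{equation}

We begin with two graphs on which the gradient estimates hold.

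\begin{example}\label{ex:line}
Let $\theta=1$, $k_{\pm1}=1$, and $k_s=0$ otherwise. With $d_x=f(x+1)-f(x)$, formula \eqref{e:F} gives
\begin{equation}\label{e:line}
\Gamma_2(f)(x)\geq\frac{w(x)}2\big(w(x+1)d_x^2+w(x-1)d_{x-1}^2-2w(x)d_xd_{x-1}\big).
\end{equation}

(a) Let $w(x)=1+x^2$. Then $\sqrt{w(x+1)w(x-1)}\geq w(x)-1$, so $CD(-1,\infty)$ holds. The functions $(1-\log(1+|x|)/j)_+$ show that the graph is complete, so Theorem~\ref{thm:esa} applies. The Laplacian is unbounded, $\inf m=0$, and (EC) fails.

(b) Let $w(x)=2^x$. Then \eqref{e:line} gives $CD(0,\infty)$. The functions $u=1_{\{x\geq0\}}$ and $v(x)=x_+$ lie in $\ell^2$ together with their Laplacians, and $\ip u{\Delta v}=1\neq0=\ip{\Delta u}v$. So (ESA) fails.

Nevertheless $\mathrm{(i^*)}$ holds. The function $1-G1$ is bounded, non-negative and equal to its Laplacian. It is thus convex, hence constant, hence zero. To check (B), let $f\in D(L^{3/2})$. Then $\sum_xd_x^2<\infty$ and $\sum_x2^x(d_x-d_{x-1})^2=\|\Delta f\|_2^2<\infty$. From
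\[
2^{x/2}|d_x|\leq\sum_{j\geq1}2^{-j/2}\,2^{(x+j)/2}|d_{x+j}-d_{x+j-1}|
\]
and Young's inequality we get $\sum_x\Gamma(f)(x)<\infty$. Therefore $\ip{\Delta\Gamma(f)}1=\sum_x\Delta_\circ\Gamma(f)(x)=0$, that is, $\ip{\Gamma_2(f)}1=\|\Delta f\|_2^2$. For $f\in D(L)$, apply this to $P_tf$ and use Fatou's lemma.
\end{example}

For $w(x)=2^x$, the right hand side of \eqref{e:line} is a perfect square and leaves no room for perturbation. Adding jumps of length two makes the form strictly positive, and both counterexamples rest on this. From now on let
\begin{equation}\label{e:kernel}
(k_{-2},k_{-1},k_1,k_2)=(1,8,8\theta,\theta^2),\qquad w(x)=2^x+2^{-x},
\end{equation}
and $k_s=0$ for $|s|>2$.

\begin{lemma}\label{l:base}
There are $\theta_0\in(1,2)$ and $\delta\in(0,1]$ such that, for all $\theta\in[1,\theta_0]$, the graph given by \eqref{e:kernel} satisfies $\Gamma_2(f)\geq\delta w\Gamma(f)$ for all $f\in C(\Z)$.
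\end{lemma}

\begin{proof}
First take $\theta=1$ and the weight $w_+(x)=2^x$. Let $f(0)=0$, write $f_j=f(j)$, and put $z=(A,B,C,E)=(f_{-2},f_{-1},f_1,f_2)$. Then \eqref{e:F} reads
\begin{align*}
F_{w_+}(f)(0)={}&\tfrac14(f_{-4}-2A)^2+2(f_{-3}-2A)^2+2(B-2A)^2+A^2\\
&+4(f_{-3}-2B)^2+32(A-2B)^2+128B^2+4(C-2B)^2\\
&+16(B-2C)^2+512C^2+128(E-2C)^2+16(f_3-2C)^2\\
&+16E^2+32(C-2E)^2+32(f_3-2E)^2+4(f_4-2E)^2\\
&-\tfrac{45}2A^2-216B^2-432C^2-90E^2+2(A+8B+8C+E)^2.
\end{align*}
The six terms containing $f_{\pm3}$ or $f_{\pm4}$ have minimum $\frac{16}3(A-B)^2+\frac{128}3(C-E)^2$ over these four variables, attained at a single point. After this minimization the form equals $\frac16z^{\top}Mz$ with
\[
M=\begin{pmatrix}155&-344&96&12\\-344&1244&528&96\\96&528&5176&-2080\\12&96&-2080&1360\end{pmatrix}.
\]
One computes that
\[
T=\begin{pmatrix}1&2&-8&-21\\0&1&-3&-8\\0&0&2&4\\0&0&0&7\end{pmatrix}
\quad\text{gives}\quad
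T^{\top}MT=\begin{pmatrix}155&-34&-16&-35\\-34&488&44&-14\\-16&44&15900&-80\\-35&-14&-80&1163\end{pmatrix}.
\]
The last matrix is strictly diagonally dominant, so $M$ is positive definite. Hence $F_{w_+}(f)(0)$ is a positive definite form in the eight variables $f_{\pm1},\dots,f_{\pm4}$. By reflection, the same holds for $w_-(x)=2^{-x}$.

The coefficients of both forms are continuous in $\theta$. So there are $\theta_0$ and $\delta$ such that $F_{w_\pm}(f)(0)\geq4\delta\Gamma_\circ(f)(0)$ for $\theta\in[1,\theta_0]$. By translation, $F_{w_\pm}(f)\geq4\delta w_\pm\Gamma_\circ(f)$ on $\Z$. Adding the two inequalities gives $F_w(f)\geq4\delta\Gamma(f)$, which is the claim.
\end{proof}

\begin{example}[Positive curvature without stochastic completeness]\label{ex:explosive}
Take the graph \eqref{e:kernel} with $\theta=\theta_0$. It has finite measure because $1<\theta<2$. Since $w\geq2$ and $\Deg=Dw$, Lemma~\ref{l:base} and \eqref{e:cs} give
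\[
\Gamma_2(f)\geq\delta\Gamma(f)+\frac\delta{4D}(\Delta f)^2.
\]
The function $\theta^{-x}$ is harmonic, because $k_s\theta^{-s}=k_{-s}$. So $\psi(x)=\min\{1,\theta^{-x}\}$ satisfies $\Delta\psi\leq0$, and minimality gives $G\psi\leq\psi$. If the graph were stochastically complete, then $\ip{G\psi}1=\ip\psi1<\infty$. This would force $G\psi=\psi$ and thus $\Delta\psi=0$. But $\Delta\psi(0)<0$.
\end{example}

\begin{example}[A recurrent graph without gradient estimates]\label{ex:ladder}
Take the graph \eqref{e:kernel} with $\theta=1$, so that $D=18$. In this example we denote its operators by $\Delta_*,\Gamma_*,\Gamma_{2,*}$ and its rates by $q_*$. Choose $\mu\in(1,2)$ so close to $1$ that $\eps=(\mu^2-1)/(\mu^2+1)$ satisfies $44\eps^2\leq\delta$, and put $\rho(x)=\mu^{|x|}$. On $X=\Z\times\{0,1\}$ take two copies of the graph, each with measure $1/w$. Join $(x,0)$ to $(x,1)$ by an edge of weight $\rho(x)/w(x)$, so that the jump rate along this edge is $\rho(x)$.

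\emph{Recurrence.} The functions $\eta_j(x,i)=\min\{1,(2-|x|/j)_+\}$ satisfy $Q(\eta_j)=O(1/j)$, so the graph is recurrent. As $m(X)<\infty$, we have $\eta_j\to1$ in $D(Q)$ and $Q(1)=0$. Thus $P_t1=1$.

\emph{Curvature.} By symmetry it suffices to consider a vertex $(x,0)$. Write $f(\cdot,0)=u$ and $f(\cdot,1)=u+g$. On $\Z\times\{0\}$ we have $\Delta f=\Delta_*u+\rho g$ and $\Gamma(f)=\Gamma_*(u)+\frac12\rho g^2$, and
\begin{align*}
2\Gamma_2(f)={}&2\Gamma_{2,*}(u)+2\rho^2g^2+\tfrac12\Delta_*(\rho g^2)-\rho g\Delta_*g+\rho\Gamma_*(g)\\
&+2\rho\Gamma_*(u,g)-2\Gamma_*(u,\rho g).
\end{align*}
At $x$, the last five terms add up to $\sum_yq_*(x,y)S_y$. Here, with $r=\rho(x)$, $r_y=\rho(y)$, $p_y=u(y)-u(x)$ and $\tau_y=(r_y-r)/(r_y+r)$,
\begin{align*}
S_y&=\frac{r+r_y}2g(y)^2-\big(2rg(x)+p_y(r_y-r)\big)g(y)+rg(x)^2\\
&\geq rg(x)^2\tau_y-2rg(x)\tau_yp_y-\frac{r+r_y}2\tau_y^2p_y^2.
\end{align*}
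The inequality follows by minimizing over $g(y)$. We estimate the three resulting sums. Since $r_{x+s}r_{x-s}\geq r^2$,
\[
\tau_{x+s}+\tau_{x-s}=\frac{2(r_{x+s}r_{x-s}-r^2)}{(r_{x+s}+r)(r_{x-s}+r)}\geq0,
\]
and so $\sum_yq_*(x,y)\tau_y\geq0$. For neighbors $y$ of $x$ we have $|\tau_y|\leq\eps$ and $(r+r_y)/2\leq4w(x)$. Also $\sum_yq_*(x,y)=18w(x)$. Hence
\begin{align*}
\Big|2rg(x)\sum_yq_*(x,y)\tau_yp_y\Big|&\leq r^2g(x)^2+36\eps^2w(x)\Gamma_*(u)(x),\\
\sum_yq_*(x,y)\frac{r+r_y}2\tau_y^2p_y^2&\leq8\eps^2w(x)\Gamma_*(u)(x).
\end{align*}
Together with Lemma~\ref{l:base} and the choice of $\mu$, this gives
\[
2\Gamma_2(f)\geq\delta\big(w\Gamma_*(u)+\rho^2g^2\big).
\]
The bracket is at least $2\Gamma(f)$, and by \eqref{e:cs} it is at least $(\Delta f)^2/72$. So $CD(\delta/2,288/\delta)$ holds.

\emph{Unbounded gradients.} Let $o=(0,0)$, and suppose that $\Gamma(P_t1_o)$ is bounded for each $t>0$. Since $\rho(x)\to\infty$, the difference $P_t1_o(x,0)-P_t1_o(x,1)$ then tends to $0$ as $|x|\to\infty$. By dominated convergence, so does
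\[
\gamma(x)=G1_o(x,0)-G1_o(x,1).
\]
This function solves $(1+2\rho)\gamma=\Delta_*\gamma+1_0$. So it has no negative minimum, and $\gamma\geq0$. A zero of $\gamma$ would spread to all neighbors, and $\gamma$ cannot vanish at $0$. Hence $\gamma>0$.

For $x\geq1$ the equation reads $\Delta_\circ\gamma=W\gamma$, where $0<W=(1+2\rho)/w\leq3(\mu/2)^x$. Fix $\nu\in(\mu/2,1)$ and let $\psi(x)=1+\nu^x$. Then $\Delta_\circ\psi$ is a positive multiple of $\nu^x$, so $\Delta_\circ\psi\geq W\psi$ for all $x\geq x_0$ with some $x_0\geq2$. Choose $\alpha>0$ with $\alpha\psi\leq\gamma$ at $x_0-2$ and $x_0-1$. For $\beta>0$, the function
\[
\phi(x)=\alpha\psi(x)-\gamma(x)-\beta x
\]
is non-positive at these two points and tends to $-\infty$ as $x\to\infty$. It also satisfies $\Delta_\circ\phi\geq W\phi$ for $x\geq x_0$, because linear functions are harmonic. So it has no positive maximum on $[x_0,\infty)$, and $\phi\leq0$ there. Letting $\beta\to0$ gives $\gamma\geq\alpha$ on $[x_0,\infty)$. This contradicts $\gamma(x)\to0$.
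\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Examples~\ref{ex:explosive} and~\ref{ex:ladder} give (a) and (b), with $\kappa$ the smaller of the two curvature bounds and $N$ the larger of the two dimensions. Any one of (ii)--(v), for any $K$ and $n$, implies stochastic completeness by Theorem~\ref{thm:char}. By \eqref{e:grad} it also implies that $\Gamma(P_t1_o)$ is bounded. So all of them fail on both graphs.
\end{proof}

In Example~\ref{ex:ladder} the estimates already fail for non-negative $f\in C_c(X)$, which is the class used in \cite{KM}. Indeed, for $n=\infty$ they are unchanged on this graph when a constant is added to $f$, and $f+\|f\|_\infty$ is the limit in $D(Q)$ of the eventually non-negative functions $f+\|f\|_\infty\eta_j$. Other boundary conditions at infinity do not help either, since bounded solutions of the heat equation are unique on a stochastically complete graph \cite{KL}.

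\end{document}
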